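\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{N_{PE}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{{\rm P}}

\begin{document}

\title{Provably Narrow Synchronization Landscapes in Small-World-Connected Computer Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random links added to a lattice of processors are known, from simulations and coarse-grained arguments, to keep a conservative parallel discrete-event simulation synchronized. We prove this from the microscopic rules, in any dimension $d$, for the scheme in which the links are always checked. We then introduce a scheme in which only a fraction $p$ of the events is checked, with a tolerance, and a failed check stays in force until it is passed. We prove that it is fully scalable for every $p>0$. For small $p$ its steady-state squared width is at most of order $p^{-2/(d+2)}$ and its loss of utilization at most of order $p^{1/(d+2)}$, up to logarithmic factors and uniformly in the system size. In one dimension the width exponent $2/3$ improves on the value $0.84$ measured for the standard small-world scheme. We also find the exact distribution of the local slopes and show that the extreme spread of the landscape is logarithmic in the number of processors.
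\end{abstract}


\maketitle

\section{Introduction}

A few long-range links can change the collective behavior of a locally coupled system. Small-world (SW) networks \cite{WS} are the standard setting for this effect, and parallel discrete-event simulation (PDES) \cite{FUJI} is one of its practical applications. In PDES each processing element (PE) carries a part of a large asynchronous system and keeps its own virtual time. In a conservative scheme a PE waits whenever an update could violate causality \cite{LUBA}. The virtual times form a growing surface, the synchronization landscape. A scheme is fully scalable if, as the number of PEs grows, this surface keeps a nonzero speed (the utilization) and a bounded width.

Korniss et al.\ \cite{KORN00} found that the basic conservative synchronization (BCS) scheme on a ring shows Kardar-Parisi-Zhang roughening \cite{KPZ}, so that its width diverges. A moving window bounds the width but needs global information \cite{LAG,WINDOW}. Comparisons with random PEs, redrawn at each attempt, lead to a solvable mean-field model without the lattice constraints \cite{GSS}. Korniss et al.\ \cite{KORN03} and Guclu et al.\ \cite{GUCLU} kept the lattice and gave each PE one quenched random partner, consulted with probability $p$ in each step. Their simulations in one and two dimensions show a finite width, with $\av{w^2}\sim p^{-0.84}$ in one dimension. The extreme fluctuations were found to grow logarithmically \cite{EXTREME}.

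Ziganurova and Shchur \cite{ZS} later simulated a ring with a density $p$ of links that are always checked. They measured a loss of utilization proportional to $p^{0.306}$, and a squared width rising from about $5$ at $p=0.1$ to about $2400$ at $p=0.002$. Analytic results exist for the linear Edwards-Wilkinson model on SW networks \cite{KOZMA}. To our knowledge, a finite width has not been proved for any of these nonlinear schemes on a quenched SW network.

Here we give such proofs, and we lower the width that can be reached with a given amount of long-range communication. We keep the network of Ref.~\cite{GUCLU} and change its rule in two ways. The decision to consult the partner is made once per event instead of once per step, and the comparison has a tolerance $\Delta$. The idea of waiting for a random peer with some slack is not new: it is used in the LaxP2P mode of the Graphite simulator \cite{GRAPHITE}. Our main result is that, with $\Delta=p^{-1/(d+2)}$ and $p\le 2^{-(d+2)}$,
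\begin{equation}
\av{w^2}_\infty\le C\,p^{-2/(d+2)}\ln^3(1/p),\qquad
u\ge u_0-C\,p^{1/(d+2)}\ln(1/p).
\label{main}
\end{equation}
Here $\av{w^2}_\infty$ and $u$ are the steady-state squared width and utilization, and $u_0$ is the utilization of the BCS scheme on the same lattice. Equation~(\ref{main}) holds for all but a vanishing fraction of the network realizations as the system grows. Throughout, $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line.

Our approach uses the path representation of ballistic deposition \cite{AAK,PENROSE,BRAUN}. We also use a martingale argument of Aldous \cite{ALDOUS}, in the exponential form that Sudijono \cite{SUDI} recently applied to ballistic deposition, and a reflection argument of the kind used by Alexander \cite{ALEX} in first-passage percolation. We derive the versions that we need. The new ingredients are an exact law for the slopes and an inequality that bounds the number of large time differences across the random links by the loss of utilization.

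Section II treats the BCS scheme. Section III defines the SW scheme and proves full scalability for all $p>0$ and $\Delta\ge0$, which includes the scheme of Refs.~\cite{KORN03,GUCLU} at $p=1$. Section IV derives the width bound in Eq.~(\ref{main}). Section V summarizes the results and their limits.

\section{Basic Conservative Synchronization Scheme in $d$ Dimensions}

We begin with the model and its observables. There are $\NP=N^d$ PEs on a periodic hypercubic lattice of even side $N\ge4$, and $|i-j|$ is the lattice distance. Each PE has an independent Poisson stream of events of unit rate. Its virtual time $\tau_i(t)$ after $t$ parallel steps is the time of its first unexecuted event, which we call pending. Initially the first event of each stream is pending. (The usual flat initial condition reaches this state in one step.) The BCS rule is
\begin{equation}
\tau_i(t+1)=\tau_i(t)+\eta_i(t)\prod_{|j-i|=1}\Theta\big(\tau_j(t)-\tau_i(t)\big),
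\label{bcs}
\end{equation}
where $\Theta$ is the step function and $\eta_i(t)$ is the gap to the next event in the stream. Ties have probability zero.

Let $\bar\tau$ be the spatial mean of the virtual times and $w^2=\NP^{-1}\sum_i(\tau_i-\bar\tau)^2$. Let $u(t)$ be the fraction of PEs that update in step $t+1$. Angular brackets denote averages over the streams, always on a fixed network. Since the gaps have unit mean, $\av{u(t)}=\av{\bar\tau(t+1)-\bar\tau(t)}$. We define steady-state values by time averages,
\begin{equation}
u=\liminf_{T\to\infty}\frac{\av{\bar\tau(T)}}{T},\qquad
\av{w^2}_\infty=\limsup_{T\to\infty}\frac1T\sum_{t<T}\av{w^2(t)},
\label{steady}
\end{equation}
so that no convergence has to be assumed.

It is useful to describe the dynamics by the order of the events. An event \emph{precedes} every later event on the same PE or on a nearest neighbor. A \emph{chain} is a sequence of events, each preceding the next. The \emph{level} $h(e)$ is the largest number of events in a chain that ends at $e$. Rule~(\ref{bcs}) executes an event in the first step after all its predecessors have been executed. By induction on the virtual time, $e$ is therefore executed in step $h(e)$, and
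\begin{equation}
\tau_i(t)=\mbox{time of the first event $e$ on PE $i$ with }h(e)>t .
\label{level}
\end{equation}
The levels are the heights of a ballistic-deposition process whose clock is the virtual time.

Let ${\cal F}_s$ be the history of all streams up to virtual time $s$. The level of an event depends only on that event and earlier ones. Hence \emph{for each fixed $t$, $\tau_i(t)$ is a stopping time for ${\cal F}_s$}. By the strong Markov property, the streams of all PEs after the virtual time $\tau_i(t)$ are fresh Poisson streams, independent of ${\cal F}_{\tau_i(t)}$. This is so even though the algorithm may already have executed some of those events.

This observation gives the slope distribution exactly. For nearest neighbors $i$ and $j$, causality implies
\begin{equation}
\mbox{PE $i$ has no event in the interval }\big(\tau_j(t),\tau_i(t)\big).
\label{safe1}
\end{equation}
Whether $\tau_i(t)>\tau_j(t)$ is determined by ${\cal F}_{\tau_j(t)}$. When it is, $\tau_i(t)$ is the first event of $i$ after the stopping time $\tau_j(t)$. Thus $\Prob(\tau_i-\tau_j>x)=\Prob(\tau_i>\tau_j)\,e^{-x}$ for $x\ge0$. Adding the same identity with $i$ and $j$ exchanged gives
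\begin{equation}
\Prob\big(|\tau_i(t)-\tau_j(t)|>x\big)=e^{-x},\qquad \av{(\tau_i-\tau_j)^2}=2,
\label{slope}
\end{equation}
for every $t$, $N$ and $d$. Equation~(\ref{slope}) also holds on the lattice bonds of the SW scheme of Ref.~\cite{GUCLU}, for every $p$. Indeed, if its coin tosses are included in ${\cal F}_0$, the step at which an event is executed is again determined by the events up to its own virtual time.

We can iterate this argument along a shortest lattice path $j=i_0,\dots,i_k=i$. Put $\sigma_0=\tau_j(t)$, and let $\sigma_m$ be the first event of $i_m$ after $\sigma_{m-1}$. Equation~(\ref{safe1}) gives $\tau_{i_m}(t)\le\sigma_m$ by induction. The increments $\sigma_m-\sigma_{m-1}$ are independent unit exponentials, so $\av{e^{(\sigma_k-\sigma_0)/2}}=2^k$ and
\begin{equation}
\Prob\big(\tau_i(t)-\tau_j(t)>x\big)\le 2^{|i-j|}e^{-x/2}.
\label{lip}
\end{equation}

We next consider the progress over many steps. Fix a starting site $j$ and a starting virtual time $s$. A \emph{lattice route} to $y$ is a sequence of events after $s$, with increasing times, on sites $y_1,\dots,y_k=y$ such that $|y_m-y_{m-1}|\le1$, where $y_0=j$. Let $X_n(y)$ be the least virtual time after $s$ needed to complete a route to $y$ with at least $n$ events, and put $X_0=0$. Take $s=\tau_j(t)$. The pending event of $j$ has level greater than $t$, and a route extends any chain ending there. Equation~(\ref{level}) then gives
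\begin{equation}
\tau_j(t+n)\le\tau_j(t)+X_n(j),
\label{return}
\end{equation}
where $X_n(j)$ has the same law as for a deterministic starting time.

The passage times $X=X_n(y)$ satisfy
\begin{equation}
\av{e^{(\theta-\theta^2)X}}\le e^{\theta\av{X}},\qquad -1\le\theta\le1 .
\label{conc}
\end{equation}
We follow the argument of Refs.~\cite{ALDOUS,SUDI}. Let $H_z$ be the largest number of events in a route to $z$ completed so far, capped at $n$. Initially $H_j=0$ and all other entries are $-\infty$. An event at $z$ replaces $H_z$ by $\min\{n,1+\max_{|z'-z|\le1}H_{z'}\}$. This map, $\Gamma_z$, preserves the pointwise order and satisfies $\Gamma_zH\ge H$. The time $X$ is the hitting time of $\{H_y=n\}$ for this finite Markov chain.

Let $f(H)$ be the mean hitting time from $H$. Running two states with the same streams shows that $f$ is nonincreasing, so $g_z=f(H)-f(\Gamma_zH)\ge0$. Before the target is reached, the backward equation reads $\sum_zg_z=1$, whence $g_z\le1$. Since $e^a\le1+a+a^2$ for $|a|\le1$, we have $\sum_z(e^{-\theta g_z}-1)\le-\theta+\theta^2$. Therefore $\exp[\theta f(H)+(\theta-\theta^2)x]$, with $x$ the elapsed time, is a positive supermartingale when stopped at $X$. Fatou's lemma gives Eq.~(\ref{conc}).

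Finally, put $a_n=\av{X_n(j)}$ and $b_n=\min_y\av{X_n(y)}$. Routes can be concatenated, so $a_{n+m}\le a_n+a_m$, and $a_1=1$. By subadditivity the limit $v=\lim a_n/n=\inf a_n/n\le1$ exists. A route from $j$ to $y$ can be followed by one from $y$ to $j$, and a lattice reflection exchanges the two. Hence
\begin{equation}
2vn\le a_{2n}\le 2b_n .
\label{reflect}
\end{equation}
We show in Sec.~III that $v$ is the BCS utilization $u_0$.

\section{Small-World Synchronization Scheme in $d$ Dimensions}

The network is that of Ref.~\cite{GUCLU}. Each PE $i$ has one partner $r(i)$, with $r(r(i))=i$ and $|i-r(i)|>1$, and the matching $r$ is chosen uniformly at random. We need only two of its properties: the smallest nonzero eigenvalue $\lambda_2$ of its Laplacian and its diameter $\delta_{max}$. With probability tending to one as $N\to\infty$,
\begin{equation}
\lambda_2\ge3-2\sqrt2-o(1),\qquad \delta_{max}\le(1+o(1))\log_2\NP .
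\label{network}
\end{equation}
For a ring the second statement is the theorem of Bollob\'as and Chung \cite{BC}. The first combines two theorems. A property of unlabeled graphs that holds with probability tending to one for a uniformly random cubic graph also does so for a ring plus a random matching \cite{WORMALD}. The second adjacency eigenvalue of a random cubic graph is at most $2\sqrt2+o(1)$ with probability tending to one \cite{FRIEDMAN}.

For $d\ge2$ the lattice contains a ring through all its sites, and extra bonds can only raise $\lambda_2$ and lower $\delta_{max}$. Requiring the matching to avoid lattice bonds conditions on an event whose probability tends to $e^{-d}>0$, so Eq.~(\ref{network}) is unaffected. From now on $r$ is any fixed matching.

We now specify the algorithm. Each event is independently \emph{marked} with probability $p$. PE $i$ executes its pending event if it is a minimum among its lattice neighbors and, in case the event is marked, if also
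\begin{equation}
\tau_i(t)\le\tau_{r(i)}(t)+\Delta .
\label{rule}
\end{equation}
The simulation remains faithful because all lattice constraints are kept. It cannot deadlock, because the global minimum always updates. A marked event costs one request and one reply, which the partner sends once Eq.~(\ref{rule}) holds. There are thus on average at most $p$ long-range requests per PE and step, and no global quantity is used.

For $p=1$ and $\Delta=0$ this is the scheme of Ref.~\cite{GUCLU}. For $p<1$ the two differ even at $\Delta=0$. In Ref.~\cite{GUCLU} a PE stopped by its partner tosses a new coin in the next step, and may proceed although the partner has not moved.

The description by levels carries over with one addition: a marked event of $i$ at time $s$ is also preceded by the events of $r(i)$ earlier than $s-\Delta$. We include the marks in ${\cal F}_s$. Equation~(\ref{level}), the stopping-time property and Eqs.~(\ref{safe1})--(\ref{return}) then hold with the same proofs. In addition,
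\begin{equation}
\mbox{PE $i$ has no marked event in the interval }\big(\tau_{r(i)}(t)+\Delta,\tau_i(t)\big).
\label{safe2}
\end{equation}

We first bound the width at all times. Let $G_i=\tau_i-\tau_{r(i)}$ be the lead of $i$ over its partner, and $G_i^+=\max\{G_i,0\}$. The wait for a mark on $i$ after the stopping time $\tau_{r(i)}(t)+\Delta$ is exponential with rate $p$. As in the derivation of Eq.~(\ref{slope}), we obtain
\begin{equation}
\Prob\big(|G_i(t)|>\Delta+x\big)\le e^{-px},\qquad x\ge0 .
\label{linktail}
\end{equation}
By the variational characterization of $\lambda_2$, the sum of $(\tau_i-\tau_j)^2$ over all bonds is at least $\lambda_2\NP w^2$. There are $d\NP$ lattice bonds, each contributing $2$ on average, and $\NP/2$ random links. Hence, for every $t$,
\begin{equation}
\av{w^2(t)}\le\frac1{\lambda_2}\Big[2d+\frac1{\NP}\sum_i\av{(G_i^+)^2}\Big]
\le\frac1{\lambda_2}\Big[2d+\frac{\Delta^2}2+\frac\Delta p+\frac1{p^2}\Big].
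\label{poincare}
\end{equation}
For the original scheme at $p=1$ this reads $\av{w^2(t)}\le(2d+1)/\lambda_2$. By Eq.~(\ref{network}), the squared width on a typical large network is then below $17.5$ in one dimension and below $29.2$ in two.

The extreme spread $R=\max_i\tau_i-\min_i\tau_i$ obeys
\begin{equation}
\av{u(t-1)}\ln\NP-1\le\av{R(t)}\le\delta_{max}\Delta+\frac2p\big(\delta_{max}\ln2+2\ln\NP\big).
\label{extreme}
\end{equation}
For the upper bound, repeat the derivation of Eq.~(\ref{lip}) along a shortest path in the network, using Eq.~(\ref{safe2}) on the random links. This gives $\av{\exp[p(\tau_i-\tau_j-\delta_{max}\Delta)/2]}\le2^{\delta_{max}}$. Sum over all pairs and apply Jensen's inequality.

For the lower bound, suppose that $m$ PEs update in step $t$. The new maximum is at least the old minimum plus the largest of $m$ fresh increments. The new minimum is at most the old minimum plus one increment. The conditional mean of $R(t)$ is thus at least $\sum_{k\le m}1/k-1\ge(m/\NP)\ln\NP-1$.

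We now turn to the utilization. A first bound follows from the path counting used for ballistic deposition \cite{AAK,BRAUN}. The pending event of $i$ after $t$ steps ends a chain of $t+1$ events, and there are at most $(2d+2)^t$ possible sequences of sites. The time needed to collect events along a given sequence is a sum of $t+1$ unit exponentials. Thus $\av{e^{-\nu\tau_i(t)}}\le[(2d+2)/\nu]^t$ for $\nu>0$. Taking $\nu=(2d+2)e$ and using Jensen's inequality gives the first of the bounds
\begin{equation}
\frac1{(2d+2)e}\le u\le v ,
\label{crude}
\end{equation}
and the second follows from Eq.~(\ref{return}). At $p=1$, $\Delta=0$ the lower bound is about $0.092$ for $d=1$ and $0.061$ for $d=2$; the values measured in Ref.~\cite{GUCLU} are $0.141$ and $0.084$. Equations~(\ref{network}), (\ref{poincare}) and (\ref{crude}) prove full scalability for every $p>0$ and $\Delta\ge0$. With Eq.~(\ref{extreme}) they also show that the time-averaged extreme spread is of exact order $\ln\NP$.

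To compare $u$ with $u_0$ we count chains more coarsely. Fix an integer $n\ge1$, $0<\theta\le1$ and $\mu\ge0$, and put $\nu=\theta+\theta^2$. We claim that
\begin{equation}
Z\equiv(2n+1)^d\Big[e^{\mu n-\theta b_n}+\frac p\nu\,e^{\mu-\nu\Delta}\sum_{k=0}^{n-1}e^{\mu k-\theta b_k}\Big]\le1
\quad\Longrightarrow\quad u\ge\frac\mu\nu .
\label{criterion}
\end{equation}

Take a chain $e_0,\dots,e_t$ ending at the pending event of $i$. Cut its $t$ moves into consecutive pieces, ending a piece after $n$ lattice moves or after a move across a random link, whichever comes first. (A move on the same PE counts as a lattice move.) Discard the remainder, which has fewer than $n$ moves. For each piece record its number $k$ of lattice moves and the site $y$ they reach. There are at most $(2n+1)^d$ choices of $y$, and the piece ends with a link move exactly when $k<n$. These records and the site of $e_0$ form an \emph{itinerary} $\omega$, with $|\omega|>t-n$ moves.

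To any itinerary we assign a time $S_\omega$. Start at time zero. For each piece wait the passage time $X_k(y)$ from the current site and time. If $k<n$, wait a further $\Delta$ and then wait for the next mark on $r(y)$. Starting a piece earlier cannot make it end later, so the itinerary of our chain has $S_\omega\le\tau_i(t)$.

By the strong Markov property, the waits for a fixed itinerary are independent. Equation~(\ref{conc}) at $-\theta$ gives $\av{e^{-\nu X_k(y)}}\le e^{-\theta b_k}$, and a link move contributes the factor $e^{-\nu\Delta}p/(p+\nu)$. The sum of $\av{e^{\mu|\omega|-\nu S_\omega}}$ over itineraries with $m$ pieces is therefore at most $\NP Z^m$. Since $m\le t$, the condition $Z\le1$ implies
\[
\av{e^{-\nu\tau_i(t)}}\le\NP(t+1)e^{-\mu(t-n)} .
\]
Jensen's inequality and $t\to\infty$ give Eq.~(\ref{criterion}).

We apply this first to the BCS scheme, $p=0$, choosing $\mu$ so that $Z=1$. With Eq.~(\ref{crude}) we get
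\[
\frac{\theta b_n-d\ln(2n+1)}{(\theta+\theta^2)n}\le u_0\le v ,
\]
where the first inequality is trivial if this $\mu$ is negative. Since $b_n\ge vn$, letting $n\to\infty$ and then $\theta\to0$ shows that $u_0=v$. The same inequality gives $b_n\le(v+\theta)n+(d/\theta)\ln(2n+1)$. Using Eq.~(\ref{reflect}) and $a_{2n+1}\le a_{2n}+1$, we conclude that
\begin{equation}
a_n\le(v+\theta)n+\frac{2d}\theta\ln(n+1)+1,\qquad 0<\theta\le1 .
\label{mean}
\end{equation}

For $p>0$ take $n=\lceil\theta^{-3}\rceil$ and $\mu=\theta v-\theta^2$, with $\theta\le1/[(2d+2)e]$ so that $\mu\ge0$. Then $\mu k-\theta b_k\le-\theta^2k$, and
\[
Z\le C\theta^{-3d}\big(e^{-1/\theta}+\theta^{-4}pe^{-\theta\Delta}\big).
\]
If $pe^{-\theta\Delta}\le\theta^{3d+5}$ and $\theta$ is below a constant $\theta_0(d)$, then $Z\le1$, so $u\ge(v-\theta)/(1+\theta)\ge v-2\theta$. The first condition holds for $\theta=p^{1/(3d+5)}$. For $\Delta\ge2$ it also holds for $\theta=(3d+5)(\ln\Delta)/\Delta$, because then $\theta\ge1/\Delta$. We obtain
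\begin{equation}
u_0-u\le Cp^{1/(3d+5)}\quad(\Delta\ge0),\qquad
u_0-u\le C\,\frac{\ln\Delta}\Delta\quad(\Delta\ge2).
\label{loss}
\end{equation}
When $\theta>\theta_0$ these bounds hold trivially after enlarging $C$. The loss of utilization thus vanishes as $p\to0$, uniformly in the system size, even without a tolerance.

\section{Small-World Synchronization Scheme with Rare Checks}

The bound $p^{-2}$ in Eq.~(\ref{poincare}) treats each link separately. It ignores the fact that a PE stopped by its partner soon stops a whole lattice neighborhood. Such stalls cost utilization, and Eq.~(\ref{loss}) limits how much can be lost. Large leads must therefore be rare. In this section we turn this into the following statement. \emph{Let $L=\ln(1/p)$, $2\le\Delta\le1/p$ and $N\ge L/p$. Then, for every matching,}
\begin{equation}
\av{w^2}_\infty\le\frac C{\lambda_2}\Big[\Delta^2L^2+\frac{L^3}{p\,\Delta^d}\Big].
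\label{width}
\end{equation}
For $\Delta=p^{-1/(d+2)}$, Eqs.~(\ref{network}), (\ref{loss}) and (\ref{width}) give Eq.~(\ref{main}).

\emph{Lost progress is not recovered.} Put $v'=v+6/\Delta$, so that $c\le v'\le4$, and define
\[
\zeta_y(t)=\sup_{n\ge0}\big[\tau_y(t+n)-\tau_y(t)-v'n\big]\ge0 .
\]
Let $\theta=1/\Delta\le1/2$ and $\kappa=\theta-\theta^2\ge\theta/2$. Then $\kappa v'\ge\theta v+2\theta^2$. Equations~(\ref{return}), (\ref{conc}) and (\ref{mean}) give
\[
\av{e^{\kappa\zeta_y(t)}}\le\sum_{n\ge0}e^{\theta a_n-\kappa v'n}\le e\sum_{n\ge0}(n+1)^{2d}e^{-\theta^2n}\le C\Delta^{4d+2},
\]
and hence
\begin{equation}
\Prob\big(\zeta_y(t)>z\big)\le C\Delta^{4d+2}e^{-z/(2\Delta)} .
\label{excess}
\end{equation}

The envelope
\[
U_y(t)=\sup_{t'\ge t}\big[\tau_y(t')-v't'\big]=\tau_y(t)-v't+\zeta_y(t)
\]
is nonincreasing in $t$, and $\av{U_y(0)}$ is finite. Monotonicity gives $\sum_{t<T}[U_y(t)-U_y(t+n)]\le n[U_y(0)-U_y(T+n)]$. Since $U_y(t)\ge\tau_y(t)-v't$, Eq.~(\ref{loss}) and $\ln\Delta\le L$ yield, for every $n$,
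\begin{equation}
\limsup_{T\to\infty}\frac1{T\NP}\sum_{t<T}\sum_y\av{U_y(t)-U_y(t+n)}\le n(v'-u)\le\frac{CnL}\Delta .
\label{budget}
\end{equation}

\emph{Choice of scales.} Let $A=16(8d+6)$, $x_0=A\Delta L$ and $x_1=AL/p$. We fix $x\in[x_0,x_1]$ and estimate the density of large leads,
\[
q_t(x)=\frac1{\NP}\sum_i\Prob\big(G_i(t)>x\big).
\]
Note that $x\ge64\Delta$. Put $n=\lfloor3x/(4v')\rfloor$, so that $5x/8\le v'n\le3x/4$ and $n\le Cx$.

Fix a site $y$ and a step $t$, and let $B$ be the lattice ball of radius $\lfloor x/64\rfloor$ about $y$. Since $x\le AN$, we have $cx^d\le|B|\le x^d$. Let $K$ be the number of sites $i\in B$ with $G_i(t)>x$. The average of $\av K$ over $y$ equals $|B|\,q_t(x)$.

Call a realization \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(a)] At step $t$, and again at step $t+n$, the virtual times in $B$ differ by at most $x/8$.
\item[(b)] $\zeta_y(t+n)\le x/8$, and $\zeta_{r(i)}(t)\le x/8$ for all $i\in B$.
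\end{itemize}
By Eq.~(\ref{lip}), a given ordered pair of sites violates (a) at a given step with probability at most $2^{x/32}e^{-x/16}\le e^{-x/(16\Delta)}$. Adding Eq.~(\ref{excess}) for (b), and using $L\le1/p$ and $\Delta\le1/p$, we find
\begin{equation}
\Prob(\mbox{not regular})\le Cx^{2d}\Delta^{4d+2}e^{-x/(16\Delta)}\le Cp^{-8d-2}p^{A/16}=Cp^4 .
\label{irregular}
\end{equation}

\emph{Large leads do not cluster.} Let $k=\lceil8L/(px)\rceil$. Because $x\le x_1$, we have $k\le CL/(px)$. We claim that
\begin{equation}
\Prob(K\ge k)\le Cp^4 .
\label{cluster}
\end{equation}
We may assume $k\le|B|$. Let $\sigma$ be the $k$th smallest of the partner times $\tau_{r(i)}(t)$, $i\in B$. It is a stopping time, and the set $I$ of the $k$ sites of $B$ with $\tau_{r(i)}(t)\le\sigma$ is determined by ${\cal F}_\sigma$.

If $K\ge k$, some site of $B$ with a lead above $x$ has a partner time of at least $\sigma$. Its own time then exceeds $\sigma+x$. In a regular realization it follows that $\tau_i(t)>\sigma+7x/8$ throughout $B$. By Eq.~(\ref{safe2}), no site of $I$ has a mark in $(\sigma+\Delta,\sigma+7x/8)$. This interval is longer than $x/2$. By the strong Markov property, the probability of finding no such mark is at most $e^{-kpx/2}\le p^4$. Together with Eq.~(\ref{irregular}) this proves Eq.~(\ref{cluster}).

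\emph{Large leads cause stalls.} Say that a \emph{hit} occurs if some $i\in B$ with $G_i(t)>x$ has a marked event in $(\tau_i(t),\tau_i(t)+x/8]$. Here we condition on the history of the algorithm during its first $t$ steps, rather than on ${\cal F}_s$. This history determines $K$, and it has not used any stream beyond its pending event. A hit therefore has conditional probability $1-e^{-Kpx/8}$. For $K\le k$, concavity bounds this from below by
\[
\frac Kk\big(1-e^{-kpx/8}\big)\ge\frac Kk(1-p)\ge\frac K{2k}.
\]
With Eq.~(\ref{cluster}) we get
\begin{equation}
\av K\le2k\,\Prob(\mbox{hit})+Cp^4|B| .
\label{count}
\end{equation}

Suppose that a hit occurs at site $i$ in a regular realization. By (b), the partner cannot close the gap in $n$ steps:
\[
\tau_{r(i)}(t+n)+\Delta<\tau_i(t)-x+\frac{3x}4+\frac x8+\Delta\le\tau_i(t).
\]
By Eq.~(\ref{safe2}), the marked event is still unexecuted after step $t+n$, so $\tau_i(t+n)\le\tau_i(t)+x/8$. Using (a) at both steps, we get $\tau_y(t+n)-\tau_y(t)\le3x/8$. Consequently
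\[
U_y(t)-U_y(t+n)\ge v'n-\frac{3x}8-\zeta_y(t+n)\ge\frac x8 .
\]
The left side is never negative, so Markov's inequality and Eq.~(\ref{irregular}) give
\begin{equation}
\Prob(\mbox{hit})\le\frac8x\av{U_y(t)-U_y(t+n)}+Cp^4 .
\label{hit}
\end{equation}

\emph{The width.} Insert Eq.~(\ref{hit}) in Eq.~(\ref{count}), average over $y$ and $t$, and apply Eq.~(\ref{budget}). The upper time average $q(x)=\limsup_{T}T^{-1}\sum_{t<T}q_t(x)$ then satisfies
\begin{equation}
q(x)\le\frac{Ck}{|B|}\Big(\frac L\Delta+p^4\Big)+Cp^4\le\frac{CL^2}{p\,\Delta\,x^{d+1}}+Cp^4,\qquad x_0\le x\le x_1 .
\label{tail}
\end{equation}

We have $\NP^{-1}\sum_i\av{(G_i^+)^2}=\int_0^\infty2x\,q_t(x)\,dx$. Equation~(\ref{linktail}) dominates the integrand uniformly in $t$, so the upper time average is at most $\int_0^\infty2x\,q(x)\,dx$. We use $q\le1$ below $x_0$, Eq.~(\ref{tail}) between $x_0$ and $x_1$, and Eq.~(\ref{linktail}) above $x_1$:
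\[
\int_0^\infty2x\,q(x)\,dx\le x_0^2+\frac{CL^2}{p\,\Delta}\int_{x_0}^{x_1}\frac{dx}{x^d}+Cp^4x_1^2+\int_{x_1}^\infty2x\,e^{-p(x-\Delta)}dx .
\]
The last two terms are bounded by a constant, since $p\Delta\le1$ and $e^{-px_1}=p^A$. The remaining integral equals $\ln[1/(p\Delta)]\le L$ for $d=1$, and is at most $C\Delta^{1-d}$ for $d\ge2$. The first inequality in Eq.~(\ref{poincare}) now gives Eq.~(\ref{width}).

\section{Summary and Conclusions}

We derived the scalability of SW-synchronized conservative simulations from the update rules, in every dimension. The local virtual times are stopping times of the event streams, and this makes the magnitude of every lattice slope exactly exponential. For the scheme of Refs.~\cite{KORN03,GUCLU} at $p=1$, it gives $\av{w^2}\le(2d+1)/\lambda_2$ at all times. The utilization of that scheme is at least $1/[(2d+2)e]$, and its extreme spread is of order $\ln\NP$.

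When checks are attached to events, the same qualitative conclusions hold for arbitrarily small $p$, and the loss of utilization vanishes with $p$. With the tolerance $\Delta=p^{-1/(d+2)}$, the squared width is at most of order $p^{-2/3}$ in one dimension and $p^{-1/2}$ in two, up to logarithms. The one-dimensional exponent is below the value $0.84$ reported in Ref.~\cite{GUCLU} for the same network and the same order of long-range traffic. The loss of utilization, at most of order $p^{1/3}\ln(1/p)$, also decays faster than the power $p^{0.306}$ fitted in Ref.~\cite{ZS}.

These comparisons set asymptotic bounds against fits over finite ranges of $p$. We have not optimized the constants, and we do not claim that our exponents are sharp. The smaller width may also have a price in speed: Ref.~\cite{GUCLU} argues that the loss under its own rule is at most linear in $p$, which is smaller than our bound.

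Two questions raised by that work remain open. We have not bounded the width for its rule at $0<p<1$. There a failed check can be bypassed in the next step, so Eq.~(\ref{safe2}) does not hold. Our bounds also do not decide whether the limiting fluctuations of $w^2$ are Gaussian.

\end{document}
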